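\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\W}{\mathsf W}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Higgs--Coulomb correspondence for arbitrary gauge groups and stability conditions}
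\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define central charges of B-branes in a gauged linear sigma model with reductive gauge group at any stability condition, allowing strictly semistable points. They are series of integrals over Artin stacks. In the Calabi--Yau case we prove that the central charge of a grade restricted brane converges to its hemisphere partition function. This covers strongly coupled phases and walls of any codimension. Without the Calabi--Yau condition the central charge is the asymptotic expansion of the partition function, and for branes in the small window the partition function is its iterated Borel sum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gauged linear sigma models (GLSMs) go back to Witten \cite{Wi93}. Such a model consists of a reductive group $G$, a representation $V$, R-charges and a superpotential. A character $\zeta$ of $G$ selects a quotient stack $\mathcal X_\zeta=[V^{ss}(\zeta)/G]$. Coulomb branch localization assigns to a B-brane a Mellin--Barnes integral, its hemisphere partition function \cite{HR,HOk,ST}. Hori and Romo proposed that this integral is the central charge of the brane in every phase.

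Aleshkin and Liu \cite{AL} proved a precise form of this proposal, the Higgs--Coulomb correspondence. They equate the integral with a series of integrals over torus fixed loci of quasimap spaces. In their theorem $G$ is a torus, the Calabi--Yau condition holds, the equivariant parameters are generic, and the integral converges on a straight contour. In addition $\zeta$ lies in the interior of a chamber, so that $\mathcal X_\zeta$ is Deligne--Mumford. They also give an expansion along walls of codimension one.

For nonabelian groups the Deligne--Mumford condition can fail in an entire phase, which is then called strongly coupled. For example, let $G=GL_2$ act on $(\det^{-1})^{\oplus7}\oplus(\C^2)^{\oplus7}$ and take $\zeta=\det^{-1}$. This phase describes R\o dland's Pfaffian threefold \cite{Ro,HT}. It has semistable points with stabilizer $SL_2$, and the usual definition of the central charge does not apply.

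In this paper we allow any reductive $G$, any $V$ with finite kernel, any positive R-charges and any nonzero character $\zeta$. We define the central charge as a series of integrals over Artin stacks (Definition \ref{def:Z}). It depends only on the restriction of the brane to $\mathcal X_\zeta$, and in the setting of \cite{AL} it is their series. Our main result, Theorem \ref{thm:main}, states the following for grade restricted branes.
\begin{enumerate}
\item The central charge is the asymptotic expansion of the hemisphere partition function.
\item In the Calabi--Yau case, and more generally in the semipositive case, it converges and the two are equal.
\item In general, if the brane lies in the small window, the partition function is the iterated Borel sum of the central charge.
\end{enumerate}
Grade restriction is imposed only along Lie algebras of stabilizers. Inside a chamber of an abelian Calabi--Yau model it is vacuous. The proof rests on an exact formula with finitely many terms, which interpolates between the Coulomb and Higgs branches (Theorem \ref{thm:finite}). As a consequence we obtain wall-crossing through walls of any codimension (Corollary \ref{cor:wall}).

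\smallskip
Several earlier results are close to ours. The toric Fano case is used in \cite{AFW}. Iritani \cite{Ir} suggested that for a general smooth torus quotient the correspondence should be read asymptotically. A single Borel transform is used for one discrepant toric wall in \cite{AS}, and for certain hypergeometric series in \cite{CFKT}. Bent contours, and large and small windows, come from \cite{HR,CLR}. Grade restriction in nonabelian Calabi--Yau examples, including strongly coupled phases, is studied in \cite{HR,EHKR}.

Our integral over an Artin stack is the one suggested by Witten's nonabelian localization \cite{Wi92}, as developed in \cite{JK,Pa}. Theorem \ref{thm:finite} is a hemisphere version of the deformation by which Benini and Cremonesi \cite{BC} pass from the Coulomb branch to the Higgs branch. Its combinatorial core is a form of Paradan's decomposition \cite{Pa} and of Langlands' combinatorial lemma. Compare also the residue calculus of \cite{HOp}.

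A matrix factorization enters below only through its equivariant K-class, as in \cite{HR}. We do not discuss the pairing on the state space of the superpotential. Nor do we identify strongly coupled phases with dual geometries, beyond the check in Example \ref{ex:rodland}.

\section{Gauged linear sigma models and B-branes}

\subsection{Input data}
Let $G$ be a complex reductive group, not necessarily connected. Let $T$ be a maximal torus of dimension $\kappa$, let $\Phi$ be the set of roots, and put $\W=N_G(T)/T$. Write $\ft_\R$ for the real span of the cocharacter lattice and $\ft$ for its complexification. This lattice normalizes all volume forms. We fix a $\W$-invariant inner product on $\ft_\R$, extend it bilinearly, and use it to regard weights as vectors.

Let $G$ act on $V=\C^N$ with finite kernel, with $T$ acting diagonally by weights $D_1,\dots,D_N$. These span $\ft_\R$. Put $c=\sum_jD_j$, so that the Calabi--Yau condition gives $c=0$. We fix a character of $G$ whose weight $\zeta\in\ft_\R$ is nonzero.

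Let $A$ be a torus of diagonal matrices commuting with $G$. Fix $\alpha=(\alpha_1,\dots,\alpha_N)$ in its Lie algebra with all $\alpha_j>0$. Up to a translation of $\ft$, this is the positivity assumption of \cite{AL}. We do not assume $\alpha$ generic, so the $2\alpha_j$ may be the R-charges of a superpotential. For $\sigma\in\ft$ put
\[
z_j=\pr{D_j}{\sigma}+\alpha_j,\qquad u_j=1-e^{2\pi\ii z_j}.
\]

A \emph{brane} is a class $\fB\in K_{G\times A}(V)$. Its character at $(e^{2\pi\ii\sigma},e^{2\pi\ii\alpha})$ is a finite sum $\ch\fB(\sigma)=\sum c_{\mathsf t}e^{2\pi\ii\pr{\mathsf t}{\sigma}}$, and the $\mathsf t$ that occur are the \emph{weights} of $\fB$. Fix $\theta\in\ft^{\W}$ and put $B=\Im\theta/2\pi$. The integrand of \cite{HR} is, up to normalization,
\[
F_\fB(\sigma)=\frac1{|\W|}\,\frac{\prod_j\Gamma(z_j)}{\prod_{\rho\in\Phi}\Gamma(\pr\rho\sigma)}\;e^{\pr\theta\sigma}\ch\fB(\sigma).
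\]

More generally, a \emph{density} is a function
\[
F=\Big(\sum_\mu P_\mu(\sigma)e^{\pr\mu\sigma}\Big)\prod_j\Gamma(z_j)\prod_l\Gamma(1-s_l\pr\zeta\sigma)^{-1},
\]
with finitely many $\mu\in\ft$, polynomials $P_\mu$, and finitely many $s_l>0$. It is \emph{plain} if the last product is empty. With $s=\sum s_l$, its \emph{anomaly} is $\eta=c+s\zeta$ and its \emph{decay rate} is
\[
E_F(\nu)=\frac\pi2\sum_j|\pr{D_j}\nu|-\frac\pi2 s|\pr\zeta\nu|+\min_\mu\pr{\Im\mu}\nu,\qquad\nu\in\ft_\R.
\]
Since $1/(\Gamma(z)\Gamma(-z))=-z\sin(\pi z)/\pi$, the function $F_\fB$ is a plain density, and
\begin{equation}\label{eq:E}
\frac{E_{F_\fB}(\nu)}{2\pi}\ge m(\nu)-\max_{\mathsf t}|\pr{B+\mathsf t}\nu|,\qquad
m(\nu):=\frac14\sum_j|\pr{D_j}\nu|-\frac14\sum_{\rho\in\Phi}|\pr\rho\nu|.
\end{equation}

\subsection{Stabilizers and grade restriction}
For a set $S$ of indices, let $\angle_S$ be the closed cone spanned by the $D_j$ with $j\in S$. We call $S$ independent, or spanning, if these vectors are. Put $S(\nu)=\{j:\pr{D_j}\nu=0\}$ and
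\[
\cN(\omega)=\{\nu\in\ft_\R:\omega\in\angle_{S(\nu)}\},\qquad
\cN(\omega,\eta)=\bigcup_{k\ge0}\cN(\omega+k\eta).
\]
Both sets are finite unions of linear subspaces. The first consists of the $\nu$ which fix a point of $V$ that is $\omega$-semistable for $T$. Note that $\omega$ is orthogonal to $\cN(\omega)$.

Call $k>0$ \emph{critical} if $\zeta$ is not orthogonal to $\cN(\zeta+kc)$. Call $\zeta$ \emph{semipositive} if there is no critical value. If $c=0$, every $\zeta$ is semipositive. For $\zeta$ inside a chamber of the $T$-action, semipositivity means that $c$ lies in the closure of that chamber.

\begin{lemma}\label{lem:crit}
There are finitely many critical values $k_1<\dots<k_r$. If $0\le k<k'$ and $(k,k']$ contains none of them, then $\cN(\zeta+k'c)\subset\cN(\zeta+kc)$.
\end{lemma}

\begin{proof}
If $\nu\in\cN(\zeta+kc)$ and $\pr\zeta\nu\ne0$, the span of $\angle_{S(\nu)}$ contains $\zeta+kc$ but not $\zeta$. So $S(\nu)$ determines $k$, which gives finiteness.

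Now let $\nu\in\cN(\zeta+k'c)$, and let $k''\in[k,k']$ be minimal with $\zeta+k''c\in\angle_{S(\nu)}$. This point lies in the relative interior of $\angle_J$ for some $J\subset S(\nu)$, and $\angle_J^\perp\subset\cN(\zeta+k''c)$. If $k''>k$, then $k''$ is not critical. Hence $\zeta$, and therefore $c$, lies in the span of $\angle_J$. This contradicts minimality.
\end{proof}

\begin{definition}
The brane $\fB$ is \emph{grade restricted} if all its weights satisfy
\[
|\pr{B+\mathsf t}\nu|<m(\nu)\qquad\text{for }0\ne\nu\in\cN(\zeta,c).
\]
It lies in the \emph{small window} if in addition
\[
|\pr{B+\mathsf t}\nu|<m(\nu)-\tfrac14|\pr c\nu|\qquad\text{for }0\ne\nu\in\cN(\zeta+k_lc),\quad 1\le l\le r.
\]
\end{definition}

\section{The Higgs branch}

\subsection{Integration over quotient stacks}
We use the standard partial fraction expansion (cf.\ \cite{BV}). The reciprocal of a product of nonzero affine functions $\ell_a$ is a linear combination, with constant coefficients, of products $\prod_{a\in J}\ell_a^{-n_a}$ in which the linear parts of the $\ell_a$, $a\in J$, are independent.

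Let $S$ be a list of indices, possibly with repetitions, such that all $D_j$ with $j\in S$ are positive on some $v\in\ft_\R$. Consider the tempered distribution
\[
\Theta_S(\nu)=\lim_{\epsilon\to0^+}\prod_{j\in S}\pr{D_j}{\epsilon v+\ii\nu}^{-1}.
\]
It is the Fourier transform of the Duistermaat--Heckman measure of $\C^S$. The next lemma extracts the part that comes from the germ of this measure at a point $\xi\in\ft_\R$.

\begin{lemma}\label{lem:theta}
There is a unique tempered distribution $\Theta_S^\xi$, annihilated by a power of $\pr\xi\nu$, such that $(\Theta_S-\Theta_S^\xi)e^{\ii\lambda\pr\xi\nu}\to0$ weakly as $\lambda\to+\infty$. It is supported in $\cN(\xi)$, vanishes if $\xi\notin\angle_S$, and depends only on which of the cones $\angle_J$ contain $\xi$.
\end{lemma}

\begin{proof}
Pair the difference of two candidates with $e^{\ii\lambda\pr\xi\nu}$ times a test function. The result is a polynomial in $\lambda$ tending to zero. This gives uniqueness.

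For the rest, partial fractions reduce us to an independent set $J$ with multiplicities $n_j$. The distributions $\varphi_n^\pm(v)=(\ii v\pm0)^{-n}$ satisfy
\begin{equation}\label{eq:laplace}
\varphi_n^\pm(v)=\pm\int_{\pm y>0}\frac{y^{n-1}}{(n-1)!}e^{-\ii vy}\,dy,
\end{equation}
and $\varphi_n^+-\varphi_n^-$ is annihilated by $v^n$. We have $\Theta_S=\prod_J\varphi^+_{n_j}(\pr{D_j}\nu)$. Put $\Theta_S^\xi=0$ if $\xi\notin\angle_J$. If $\xi=\sum\xi_jD_j$ with all $\xi_j\ge0$, put
\begin{equation}\label{eq:theta}
\Theta_S^\xi=\prod_{\xi_j=0}\varphi^+_{n_j}(\pr{D_j}\nu)\prod_{\xi_j>0}(\varphi^+_{n_j}-\varphi^-_{n_j})(\pr{D_j}\nu).
\end{equation}
By \eqref{eq:laplace}, $\Theta_S-\Theta_S^\xi$ is the Fourier transform of a measure of polynomial growth that vanishes on a conic neighbourhood of $\xi$. This gives the limit. The other properties can be read from \eqref{eq:theta}.
\end{proof}

\begin{definition}
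Let $H\supset T$ be a reductive subgroup of $G$, with roots $\Phi_H$ and $\W_H=N_H(T)/T$. Suppose that $H$ preserves $U=\C^S\subset V$, with $S$ as above, and that $\xi$ is $\W_H$-invariant. For a $\W_H$-invariant function $\psi$ put
\[
\oint_{[U^{ss}(\xi)/H]}\psi=\frac1{(2\pi)^\kappa|\W_H|}\int_{\ft_\R}\Theta_S^\xi(\nu)\,\psi(\ii\nu)\prod_{\rho\in\Phi_H}\pr\rho{\ii\nu}\,d\nu.
\]
This makes sense if $\psi(\ii\nu)$ is smooth and decays rapidly, with all its derivatives, on a conic neighbourhood of $\cN(\xi)\setminus\{0\}$.
\end{definition}

If the stack is Deligne--Mumford, the Jeffrey--Kirwan formula \cite{JK,Pa} identifies $\oint\psi$ with the ordinary integral of the characteristic class given by the Taylor series of $\psi$. This explains the notation, and the proofs below do not use it.

\subsection{Fixed loci}
For $p\in\ft_\R$ put
\[
S_p=\{j:\pr{D_j}p+\alpha_j\in\Z_{\le0}\},\qquad V_p=\C^{S_p},\qquad d(p)=-\pr\zeta p.
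\]
All weights of $V_p$ are positive on $-p$, and the centralizer $G_p$ of $p$ preserves $V_p$. For $\chi\in\ft_\R^{\W}$ put
\[
\cF_p^\chi=[V_p^{ss}(p+\chi)/G_p],\qquad
\Psi_p(\sigma)=|\W|\,F_\fB(p+\sigma)\frac{\prod_{j\in S_p}\pr{D_j}\sigma}{\prod_{\rho\in\Phi_{G_p}}\pr\rho\sigma}.
\]
The function $\Psi_p$ is holomorphic in a tube around $\ii\ft_\R$. One should think of $V_p$ as the space of holomorphic discs in $V$ that are fixed by loop rotation combined with $p$ and $\alpha$. Then $\Psi_p$ is the Chern character of the brane, times $e^\theta$, divided by the regularized Euler class of the normal directions.

It is convenient to work with one point of a Weyl orbit at a time. Suppose that $F=\psi(\sigma)/\prod_{j\in S}\pr{D_j}{\sigma-p}$, where $S$ has entries in $S_p$ and $\psi$ is holomorphic near $p+\ii\ft_\R$. Put
\[
F_p^\xi=\psi(p+\ii\nu)\Theta_S^\xi(\nu),\qquad \Res_p^\xi F=(2\pi)^{-\kappa}\int F_p^\xi\,d\nu.
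\]
Uniqueness in Lemma \ref{lem:theta} gives $\pr{D_j}{\ii\nu}\Theta^\xi_{S\sqcup j}=\Theta_S^\xi$. Thus $F_p^\xi$ is independent of the presentation of $F$ and is linear in $F$. For a plain density, Stirling's formula in vertical strips and Cauchy's estimates show that $\Res_p^\xi F$ is defined if $E_F>0$ on $\cN(\xi)\setminus\{0\}$. By Weyl invariance,
\begin{equation}\label{eq:orbit}
\oint_{\cF_p^\chi}\Psi_p=\sum_{p'\in\W p}\Res_{p'}^{p'+\chi}F_\fB.
\end{equation}

\subsection{Central charges}
For fixed $p$, the stack $\cF_p=\cF_p^{R\zeta}$ and the distribution $\Theta_{S_p}^{p+R\zeta}$ do not depend on $R\gg0$. This distribution is supported in $\cN(\zeta)$. It is annihilated by a power of $\pr{p+R\zeta}\nu$ for every large $R$, and hence by a power of $\pr\zeta\nu$. It vanishes unless $\zeta\in\angle_{S_p}$, in which case $d(p)>0$. We write $\Res_p$ for $\Res_p^{p+R\zeta}$ with $R\gg0$.

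\begin{lemma}\label{lem:finite}
For each $d>0$ there is a finite set which, for all large $R$, contains every $p$ with $d(p)\le d$ and $p+R\zeta\in\angle_{S_p}$.
\end{lemma}

\begin{proof}
Choose an independent $J\subset S_p$ with $p+R\zeta\in\angle_J$. For $j\in J$ put $a_j=-\pr{D_j}p\in\alpha_j+\Z_{\ge0}$. Then $\pr{p+R\zeta}p\le0$, so $|p|^2\le Rd$. Thus $\zeta$ is within $\sqrt{d/R}$ of $\angle_J$. There are finitely many such cones, so $\zeta\in\angle_J$ once $R$ is large.

Write $\zeta=\sum_J\zeta_jD_j$ and $p=\sum_Jp_jD_j$. The inequality $\sum\zeta_ja_j\le d$ bounds $a_j$ whenever $\zeta_j>0$. If $\zeta_j=0$, then $p_j\ge0$. Hence $|p|^2=-\sum p_ja_j\le C|p|$, with $C$ independent of $R$. So all the $a_j$ are bounded, and together with $J$ they determine $p$.
\end{proof}

\begin{definition}\label{def:Z}
The \emph{central charge} of a grade restricted brane is the formal series
\[
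Z_\zeta(\fB)(x)=\sum_{p\in\ft_\R/\W}x^{d(p)}\oint_{\cF_p}x^{-\pr\zeta\sigma}\Psi_p(\sigma)
=\sum_{p\in\ft_\R}\Res_p\big(F_\fB\,x^{-\pr\zeta\sigma}\big).
\]
\end{definition}

Each term is $x^{d(p)}$ times a polynomial in $\log x$. By Lemma \ref{lem:finite}, only finitely many nonzero terms have $d(p)\le d$.

\begin{example}\label{ex:AL}
Let $G=T$, let $\zeta$ be inside a chamber, and let $\alpha$ be generic. The contributing points are $p=p_{I,\mathbf n}$, given by $z_j=-n_j$ for $j\in I$, where $I$ is a basis with $\zeta\in\angle_I$ and $\mathbf n\in\Z_{\ge0}^I$. Formula \eqref{eq:theta} becomes $\prod_I2\pi\delta(\pr{D_j}\nu)$. Therefore
\[
Z_\zeta(\fB)=\sum_{I,\mathbf n}\frac{x^{d(p)}e^{\pr\theta p}\ch\fB(p)}{|\det(D_j)_{j\in I}|}\prod_{j\in I}\frac{(-1)^{n_j}}{n_j!}\prod_{j\notin I}\Gamma(\pr{D_j}p+\alpha_j).
\]
This is the central charge of \cite{AL} at the K\"ahler parameter $\theta-\zeta\log x$.
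\end{example}

\begin{proposition}
If a grade restricted brane restricts to zero in $K_{G\times A}(V^{ss}(\zeta))$, then every term of its central charge vanishes.
\end{proposition}

\begin{proof}
We may pass to the identity component of $G$. The class $\fB$ comes from the K-theory of coherent sheaves on the unstable locus. By the Kirwan--Ness stratification \cite{Ki}, it is a combination of direct images of line bundles on spaces $G\times_{B_\lambda}V^{\lambda\ge0}$. Here $\lambda$ is a cocharacter of $T$ with $\pr\zeta\lambda<0$, and $B_\lambda\supset T$ is a Borel subgroup for which $\lambda$ is dominant.

By Weyl's character formula, $\ch\fB$ times the Weyl denominator is therefore a sum of multiples of products $\prod_{j\notin S}u_j$, where $S=\{j:\pr{D_j}{w\lambda}\ge0\}$ with $w\in\W$. For these sets $\zeta\notin\angle_S$. The Weyl denominator divides $\prod_\rho\Gamma(\pr\rho\sigma)^{-1}$, and $u_j\Gamma(z_j)$ is entire. So $F_\fB$ is a sum of functions, each of which has poles only for the indices in one such $S$. By Lemma \ref{lem:theta}, $(F_\fB)_p^{p+R\zeta}=0$ for $R\gg0$.
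\end{proof}

\section{The Coulomb branch}

\subsection{The hemisphere partition function}
An \emph{$(\omega,\eta)$-profile} is a Lipschitz map $\tau:\ft_\R\to\ft_\R$, positively homogeneous of degree one, such that for some $\epsilon>0$ and all $\nu$,
\[
\pr{D_j}{\tau(\nu)}\ge0\ \text{ for }j\in S(\nu),\qquad \pr\eta{\tau(\nu)}\le0,\qquad\pr\omega{\tau(\nu)}\le-\epsilon|\tau(\nu)|.
\]
It defines the contour $\gamma_\tau=\{\tau(\nu)+\ii\nu:\nu\in\ft_\R\}$, oriented by the parameter $\nu$. On this contour $\Re z_j\ge\alpha_j-L|\Im z_j|$ for some $L$, so it stays at a positive distance from the poles. The profile is \emph{adapted} to a density $F$ of anomaly $\eta$ if $E_F(\nu)>0$ whenever $\nu\neq0$ and $\tau(\nu)=0$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:contour}
Let $F$ be a density of anomaly $\eta$.
\begin{enumerate}
\item[(a)] Every $(\omega,\eta)$-profile vanishes on $\cN(\omega,\eta)$. If a compact subset of the unit sphere is disjoint from $\cN(\omega,\eta)$, then some profile has no zero on it. Hence an adapted profile exists if and only if $E_F>0$ on $\cN(\omega,\eta)\setminus\{0\}$.
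\item[(b)] For an adapted profile there are $C,\delta,\lambda_0>0$ such that
\[
\big|F(\sigma)e^{\pr{\lambda\omega+\phi}\sigma}\big|\le Ce^{-\delta|\nu|}\quad\text{on }\gamma_\tau
\]
for all $\lambda\ge\lambda_0$ and all $\phi\in\ft$ with $|\phi|\le\delta$. Two adapted profiles give the same integral of this function for large $\lambda$ and small $\phi$. The constants are locally uniform in the exponents $\mu$ of $F$.
\end{enumerate}
\end{lemma}

If $E_F>0$ on $\cN(\zeta,\eta)\setminus\{0\}$, choose an adapted $(\zeta,\eta)$-profile and put
\[
Z_F(x)=\frac1{(2\pi\ii)^\kappa}\int_{\gamma_\tau}F(\sigma)\,x^{-\pr\zeta\sigma}\,d\sigma.
\]
For small $|x|$ and $|\arg x|$ this function is holomorphic and bounded, and its germ does not depend on $\tau$.

\begin{definition}
The \emph{hemisphere partition function} of a grade restricted brane is $Z_{D^2}(\fB)=Z_{F_\fB}$.
\end{definition}

It exists by \eqref{eq:E}. If $E_{F_\fB}(\nu)>0$ for all $\nu\ne0$, we may take $\tau=0$, and the integral converges for every $x>0$. For a torus this is the integral of \cite{AL}, up to their overall sign $(-1)^\kappa$.

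\subsection{Higgs--Coulomb correspondence}
We recall summation by iterated Laplace integrals, as in \cite{Ba}. Put $s_l=1/k_l-1/k_{l+1}$, where $k_{r+1}=\infty$. Put
\[
\mathcal L_sg(x)=\int_0^\infty e^{-y}g(xy^s)\,dy,\qquad\vartheta=x\frac d{dx}.
\]
On a term $x^a(\log x)^n$ with $a\ge0$, the transform $\mathcal L_s$ acts as the invertible operator $\Gamma(1+s\vartheta)$. A series $Z$ of such terms has \emph{iterated Borel sum} $g_{r+1}$, with levels $k_1,\dots,k_r$, if the following hold.
\begin{itemize}
\item The series $g_1=\prod_l\Gamma(1+s_l\vartheta)^{-1}Z$ converges for small $x$.
\item For $1\le l\le r$, the function $g_l$ continues to an unbounded sector around $\R_{>0}$ and is $O(\exp(C|x|^{1/s_l}))$ there. Moreover $g_{l+1}=\mathcal L_{s_l}g_l$ for small $x$.
\end{itemize}

\begin{theorem}[Higgs--Coulomb correspondence]\label{thm:main}
Let $G$, $V$, $\alpha$ and $\zeta$ be as in Section 2, and let $\fB$ be grade restricted.
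\begin{enumerate}
\item The series $Z_\zeta(\fB)$ is the asymptotic expansion of $Z_{D^2}(\fB)$ as $x\to0^+$.
\item If $\zeta$ is semipositive, in particular if $c=0$, then for small $x$ the series converges absolutely and
\[
Z_{D^2}(\fB)=Z_\zeta(\fB).
\]
\item If $\fB$ lies in the small window, then $Z_{D^2}(\fB)$ is the iterated Borel sum of $Z_\zeta(\fB)$, with the critical values $k_1,\dots,k_r$ as levels.
\end{enumerate}
\end{theorem}

By (1), the series $Z_\zeta(\fB)$ does not depend on the inner product. In the Calabi--Yau case of Example \ref{ex:AL}, with a straight contour, the identity (2) extends analytically in $x$ over the whole open interval where the series converges absolutely. This recovers the theorem of \cite{AL}.

We deduce (1) from the following exact formula. For $\chi=0$ its only term is the Coulomb branch integral over $\cF_0^0=BG$. The Higgs branch is reached as $\chi=R\zeta$ goes to infinity.

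\begin{theorem}\label{thm:finite}
Let $F$ be a plain density with $E_F(\nu)>0$ for all $\nu\ne0$. For every $\chi\in\ft_\R$,
\[
\frac1{(2\pi)^\kappa}\int_{\ft_\R}F(\ii\nu)\,d\nu=\sum_p\Res_p^{p+\chi}F,
\]
and the sum is finite. In particular, if $F=F_\fB$ and $\chi$ is $\W$-invariant, then
\[
Z_{D^2}(\fB)(1)=\sum_{p\in\ft_\R/\W}\oint_{\cF_p^\chi}\Psi_p.
\]
\end{theorem}

\begin{proof}
A nonzero term has $p+\chi\in\angle_{S_p}$. Then $\pr{p+\chi}p\le0$, so $|p|\le|\chi|$. Also, $p$ is the point nearest to $-\chi$ on the intersection of the polar hyperplanes through $p$. So the sum is finite.

\emph{Step 1: reduction to independent poles.}
Write $\Gamma(z_j)=\Gamma(z_j+n)/\prod_{a=0}^{n-1}(z_j+a)$ with $n$ large, and expand in partial fractions. It suffices to prove the identity, summed over $|p|\le|\chi|$, for
\[
F=\psi\prod_{j\in J}\ell_j^{-n_j},\qquad\ell_j=\pr{D_j}\sigma+a_j,\quad a_j>0.
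\]
Here $J$ is independent, and $\psi$ is holomorphic and decays exponentially in the tube $|\Re\sigma|\le|\chi|+1$. The contributing points are the solutions of
\begin{equation}\label{eq:lcp}
p+\chi=\sum_{j\in J}\xi_jD_j,\qquad\xi_j\ge0,\qquad\xi_j\ell_j(p)=0.
\end{equation}
Every solution has $\pr{p+\chi}p=-\sum\xi_ja_j\le0$, and so lies in the ball $|p|\le|\chi|$.

\emph{Step 2: Fourier transform.}
For $y\in\R^J$ put
\[
\widehat\psi(y)=\prod_j\frac{y_j^{n_j-1}}{(n_j-1)!}\int\psi(p+\ii\nu)\,e^{-\sum_jy_j\ell_j(p+\ii\nu)}\frac{d\nu}{(2\pi)^\kappa}.
\]
By Cauchy's theorem this does not depend on the point $p$ of the ball. The left side of the identity is the integral of $\widehat\psi$ over $\R^J_{>0}$. Now use \eqref{eq:theta}, \eqref{eq:laplace}, and the same Laplace integrals for the factors with $\ell_j(p)\ne0$. They give the absolutely convergent formula $\Res_p^{p+\chi}F=\int e_p\widehat\psi\,dy$, where $e_p(y)=\prod_je_{p,j}(y_j)$ and
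\[
e_{p,j}=\begin{cases}
1&\text{if }\xi_j>0,\\
\mathbf 1_{y_j>0}&\text{if }\xi_j=0\text{ and }\ell_j(p)\ge0,\\
-\mathbf 1_{y_j<0}&\text{if }\ell_j(p)<0.
\end{cases}
\]
It remains to show that $\sum_pe_p$ is the indicator function of $\R_{>0}^J$ almost everywhere.

\emph{Step 3: a degree count.}
Fix $y$ with no zero coordinate, and let $\Sigma$ be the diagonal matrix of its signs. Let $M$ be the Gram matrix of the $D_j$, $j\in J$, and put $b_j=a_j-\pr{D_j}\chi$. Then $\ell(p)=M(\xi_j)+b$ for solutions of \eqref{eq:lcp}. Write $h\in\R^J$ as the difference $h^+-h^-$ of its positive and negative parts, and define
\[
f(h)=Mh^+-\Sigma h^-.
\]
The relations $(\xi_j)=h^+$ and $\ell(p)=\Sigma h^-$ match the solutions of $f(h)=-b$ with those solutions of \eqref{eq:lcp} for which all $y_j\ell_j(p)\ge0$. The other solutions of \eqref{eq:lcp} have $e_p(y)=0$.

Given any $h$, split $J=J_+\sqcup J_0\sqcup J_-$ according to the signs of its coordinates. For small $v$,
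\[
f(h+v)-f(h)=M(v_{J_+},v^+_{J_0},0)-\Sigma(0,v^-_{J_0},-v_{J_-}).
\]
Pairing with $(v_{J_+},v_{J_0}^+,0)$ shows that this vanishes only at $v=0$, for every positive definite $M$. We may therefore compute the local degree after deforming $M$ to the identity. The map is then a product of maps of one variable, and the local degree is
\[
\prod_{j\in J_0}\mathbf 1_{y_j>0}\prod_{j\in J_-}\operatorname{sign}y_j.
\]
At a solution of $f(h)=-b$ this equals $e_p(y)$. The case $h=0$ shows that the homogeneous map $f$ is proper, of degree $\prod_J\mathbf 1_{y_j>0}$. The degree is the sum of the local degrees over $f^{-1}(-b)$, which is the required identity. The last assertion follows from \eqref{eq:orbit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Fix an adapted $(\zeta,c)$-profile $\tau$. By linearity we may replace $F_\fB$ by one summand $P(\sigma)e^{\pr\mu\sigma}\prod\Gamma(z_j)$. For $w\in\C$, let $F_w$ be this summand with $\mu$ replaced by $\Re\mu+\ii w\Im\mu$. Then
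\[
E_{F_w}=(1-\Re w)E_{F_0}+(\Re w)E_{F_1},
\]
and $E_{F_0}>0$ away from the origin. So $\tau$ is adapted to $F_w$ for all $w$ in a closed rectangle $\Omega$ containing $[0,1]$ in its interior. On a small closed disc $\Delta\subset\Omega$ around $0$, the zero profile is adapted as well.

For $d>0$ consider the remainder
\[
\mathcal R_d(w,x)=Z_{F_w}(x)-\sum_{d(p)\le d}\Res_p\big(F_wx^{-\pr\zeta\sigma}\big).
\]
It is holomorphic in $w$. By Lemma \ref{lem:contour} it is bounded as $x\to0^+$, uniformly on $\Omega$.

For $w\in\Delta$, apply Theorem \ref{thm:finite} to $F_wx^{-\pr\zeta\sigma}$ with $\chi=R\zeta$. By Lemma \ref{lem:finite}, for a fixed large $R$ the terms with $d(p)\le d$ are exactly those subtracted above. Each of the finitely many other terms is $O(x^{d(p)}|\log x|^n)$ for some $n$, because a tempered distribution has finite order. Thus $\mathcal R_d=O(x^d)$ uniformly on $\Delta$.

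The two-constants theorem now gives $\mathcal R_d(1,x)=O(x^{\beta d})$, where $\beta>0$ depends only on $\Omega$ and $\Delta$. Since $d$ is arbitrary, this is the full asymptotic expansion.
\end{proof}

Part (2) follows from part (1), the next proposition, and uniqueness of asymptotic expansions. After terms with equal $d(p)$ are collected, the series is the convergent one below.

\begin{proposition}\label{prop:conv}
Let $F$ be a density of anomaly $\eta$. Suppose that $\zeta$ is orthogonal to $\cN(\zeta,\eta)$ and that $E_F>0$ on $\cN(\zeta,\eta)\setminus\{0\}$. Then $Z_F$ is a finite sum of functions $x^a(\log x)^nh_{a,n}(x)$, with $a$ real and $h_{a,n}$ holomorphic at $0$.
\end{proposition}

\begin{proof}
Regard the $u_j$ as functions on $T$. Consider the ideal of $\C[T]$ generated by the products $\prod_{j\notin S}u_j$ with $S$ not spanning. At a common zero the set $\{j:u_j=0\}$ spans. So there are finitely many common zeros, and all come from real $\sigma$. Hence there is a nonzero polynomial $q$, with all roots on the unit circle, such that
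\begin{equation}\label{eq:null}
q(e^{-2\pi\ii\pr\zeta\sigma})=\sum_{S\text{ not spanning}}g_S\prod_{j\notin S}u_j,\qquad g_S\in\C[T].
\end{equation}

Since $\zeta$ is orthogonal to $\cN(\zeta,\eta)$, there is one $(\zeta,\eta)$-profile $\tau$ adapted to all $Fe^{\ii y\pr\zeta\sigma}$ with $|y|\le2\pi(\deg q+1)$. So $Z_F$ is holomorphic and bounded for small $|x|$ and $|\arg x|\le2\pi(\deg q+1)$. Let $\mathsf M$ be the monodromy operator $x\mapsto e^{2\pi\ii}x$. We claim that $q(\mathsf M)Z_F=0$.

To see this, put
\[
Y(\phi)=\int_{\gamma_\tau}F(\sigma)\,q(e^{-2\pi\ii\pr\zeta\sigma})\,e^{\pr\phi\sigma}d\sigma.
\]
The set of $\phi\in\ft_\R$ for which the integrand decays exponentially is open and convex. It contains $\lambda\zeta$ for large $\lambda$, and $Y$ is real analytic on it. So it suffices to show that $Y$ vanishes on a nonempty open subset.

Choose $\zeta'$ close to $\zeta$ and outside all hyperplanes spanned by weights. For large $k$, the vector $\omega=\zeta'+k\eta$ satisfies $\cN(\omega,\eta)\subset\{0\}$. Moreover $\tau$ is an $(\omega,\eta)$-profile. Let $\phi$ be close to $\lambda\omega$, with $\lambda$ large. By Lemma \ref{lem:contour} we may replace $\tau$ in $Y(\phi)$ by an $(\omega,\eta)$-profile $\tau'$ that vanishes only at the origin.

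Expand the integrand by \eqref{eq:null}. The term indexed by $S$ has poles only for $j\in S$. Choose $\nu_S\ne0$ with $S\subset S(\nu_S)$ and put $v=\tau'(\nu_S)$. The contours $\gamma_{\tau'}+tv$, $t\ge0$, stay uniformly away from these poles. On them
\[
\pr\eta{\Re\sigma}\le0,\qquad\pr\omega{\Re\sigma}\le-\epsilon(|\nu|+t)
\]
for some $\epsilon>0$. By \eqref{eq:crude}, the term is $O(e^{-|\nu|-t})$ once $\lambda$ is large. Its integral is thus independent of $t$ and tends to zero. This proves the claim.

The relation $q(\mathsf M)Z_F=0$ extends $Z_F$ to the universal cover of a punctured disc. The Jordan form of $\mathsf M$ gives $Z_F=\sum x^a(\log x)^nh_{a,n}$, with $a$ real and $h_{a,n}$ single valued. Each $h_{a,n}$ is a linear combination of the functions $x^{-a}(\log x)^{n'}\mathsf M^lZ_F$ with $0\le l<\deg q$. It therefore has moderate growth and is meromorphic at $0$. Shifting $a$ by an integer makes it holomorphic.
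\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
For $1\le l\le r+1$ put
\[
F_l=F_\fB\prod_{n=l}^r\Gamma(1-s_n\pr\zeta\sigma)^{-1}.
\]
The anomaly of $F_l$ is $\eta_l=c+\zeta/k_l$, and
\[
\cN(\zeta,\eta_l)=\bigcup_{0\le k<k_l}\cN(\zeta+kc),\qquad E_{F_l}(\nu)=E_{F_\fB}(\nu)-\frac\pi{2k_l}|\pr\zeta\nu|.
\]

Fix $l\le r$ and $0\ne\nu\in\cN(\zeta,\eta_{l+1})$. By Lemma \ref{lem:crit}, $\nu\in\cN(\zeta+kc)$ for some $k\le k_l$. Either $\pr\zeta\nu=0$, or $k$ is critical and $|\pr\zeta\nu|\le k_l|\pr c\nu|$. In both cases \eqref{eq:E} and the small window condition give $E_{F_l}(\nu)>0$.

So there is a $(\zeta,\eta_{l+1})$-profile $\tau$ such that $E_{F_l}>0$ at its nonzero zeros. It is also a $(\zeta,\eta_l)$-profile, and $E_{F_{l+1}}\ge E_{F_l}$. Hence the same contour computes both $g_l:=Z_{F_l}$ and $g_{l+1}:=Z_{F_{l+1}}$.

On this contour put $a=-s_l\pr\zeta{\tau(\nu)}\ge0$. Since $\Gamma(1+a)\le(1+a)^a$, the function $|F_l|\,\Gamma(1+a)$ satisfies \eqref{eq:master} with anomaly $\eta_{l+1}$ and decay rate $E_{F_l}$. The bound in Lemma \ref{lem:contour}(b) uses only that estimate. So there are $x_0,\delta>0$ such that, for every $x$ in a fixed unbounded sector around $\R_{>0}$,
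\[
\big|F_l\,x^{-\pr\zeta\sigma}\big|\le Ce^{-\delta|\nu|}\frac{(|x|/x_0)^{a/s_l}}{\Gamma(1+a)}\le Ce^{-\delta|\nu|}\exp\big((|x|/x_0)^{1/s_l}\big).
\]
The last step uses $y^a\le e^y\,\Gamma(1+a)$ for $y>0$. Thus $g_l$ continues to the sector with the required growth. For $|x|<x_0$, Fubini's theorem and Euler's integral give $\mathcal L_{s_l}g_l=g_{l+1}$.

There is no critical value below $k_1$, so Proposition \ref{prop:conv} gives a convergent expansion of $g_1$. Its exponents are nonnegative because $g_1$ is bounded near $0$. By Watson's lemma, $g_{r+1}=Z_{D^2}(\fB)$ has the asymptotic expansion $\prod_l\Gamma(1+s_l\vartheta)g_1$. By part (1), this series is $Z_\zeta(\fB)$.
\end{proof}

\begin{remark}
Let $G$ be a torus, $B=0$, and $\mathcal X_\zeta$ nonempty. Then the structure sheaf always lies in the small window. Indeed, for $k>0$ the point $\zeta+kc$ is interior to the cone of all weights. So the $\pr{D_j}\nu$ take both signs for each nonzero $\nu\in\cN(\zeta+kc)$.

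The small window cannot be enlarged in general. Take weights $(1,1,-1)$, $\zeta=-1$ and the structure sheaf. Grade restriction means $|B|<3/4$, and the small window is $|B|<1/2$. At $\theta=\pi\ii$ the central charge is proportional to
\[
\sum_{n\ge0}\frac{\Gamma(n+\alpha_1+\alpha_3)\Gamma(n+\alpha_2+\alpha_3)}{n!}\,x^{n+\alpha_3}.
\]
This series diverges, and its Borel transform is singular at $x=1$ by Pringsheim's theorem.
\end{remark}

\subsection{Wall-crossing and a strongly coupled phase}

\begin{corollary}[Wall-crossing]\label{cor:wall}
Let $c=0$, and let $\fB$ be grade restricted for $\zeta_0$, which may lie on a wall of any codimension. Then $\fB$ is grade restricted for every character $\zeta$ whose ray is close enough to that of $\zeta_0$. There is one real analytic function $Y$ on a convex open subset of $\ft_\R$ such that, for all these $\zeta$ and small $x>0$,
\[
Z_\zeta(\fB)(x)=Y(-\zeta\log x).
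\]
\end{corollary}

\begin{proof}
The cones $\angle_S$ are closed, so $\cN(\zeta)\subset\cN(\zeta_0)$. An adapted $(\zeta_0,0)$-profile $\tau$ is also a $(\zeta,0)$-profile. Take $Y(\phi)=(2\pi\ii)^{-\kappa}\int_{\gamma_\tau}F_\fB e^{\pr\phi\sigma}d\sigma$ on the set where the integrand decays exponentially, and apply Theorem \ref{thm:main}(2).
\end{proof}

\begin{example}[cf.\ \cite{HR,EHKR}]\label{ex:rodland}
Consider the $GL_2$ model of the introduction, with $\theta=0$. Take $\alpha_j=a\in(0,1)$ on $(\det^{-1})^{\oplus7}$ and $\alpha_j=(1-a)/2$ on $(\C^2)^{\oplus7}$. Then $\cN(\zeta)=\R(1,-1)$ and $m(1,-1)=5/2$. So $\mathrm{Sym}^l\C^2$ is grade restricted exactly when $l\le2$. For $l\ge3$ the integrals in Definition \ref{def:Z} diverge.

The contributing points are $p=\frac{n+a}2(1,1)$ with $n\in\Z_{\ge0}$, and each $\cF_p$ is an $SL_2$-gerbe over $\mathbb P^6$. Let $u_0,u_1,u_2$ correspond to the weights $(-1,-1)$, $(1,0)$, $(0,1)$. The brane with character $u_0^6u_1^2u_2^2$ is grade restricted. Its central charge is a constant multiple of $x^a\sum c_n(-x)^n$, where
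\[
c_n=\frac1{2\pi^6(n!)^7}\int_\R y\sinh(2\pi y)\prod_\pm\sin^2(\pi z_\pm)\Gamma(z_\pm)^7\,dy,\qquad z_\pm=\frac{n+1}2\pm\ii y.
\]
Integration by parts gives
\[
c_0=\int_\R\frac{dy}{\cosh\pi y}=1,\qquad c_1=\int_\R\frac{8y^7\,dy}{\sinh\pi y}=17,\qquad
c_2=\int_\R\frac{\big(y(y^2+\frac14)^7\big)'}{2^7\cosh\pi y}\,dy=1549.
\]
These are the first coefficients of the fundamental period associated with the Pfaffian threefold \cite{Ro}.
\end{example}

\appendix
\section{Convergence of the contour integrals}\label{app}

\begin{lemma}
Let $F$ be a density of anomaly $\eta$, and write $\sigma=\tau+\ii\nu$. For every $\delta>0$ there is $K$ such that, at distance at least a fixed positive constant from the poles of the $\Gamma(z_j)$,
\begin{equation}\label{eq:master}
\log|F(\sigma)|\le\pr\eta\tau\log(2+|\sigma|)-E_F(\nu)+\delta|\nu|+K(1+|\tau|).
\end{equation}
For $g\in\C[T]$, at such a distance from the poles with $j\in S$ only,
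\begin{equation}\label{eq:crude}
\log\Big|Fg\prod_{j\notin S}u_j\Big|\le\pr\eta\tau\log(2+|\sigma|)+K'(1+|\sigma|).
\end{equation}
\end{lemma}

\begin{proof}
Write $z=a+\ii b$. Stirling's formula and the reflection formula give
\begin{align*}
\log|\Gamma(z)|&\le a\log(2+|z|)-\tfrac\pi2|b|+C\big(|a|+\log(2+|z|)\big),\\
-\log|\Gamma(1-z)|&\le a\log(2+|z|)+\tfrac\pi2|b|+C\big(|a|+\log(2+|z|)\big).
\end{align*}
The first holds away from the poles, and the second holds everywhere. Apply them to $z=z_j$ and to $z=s_l\pr\zeta\sigma$, respectively. In both cases $|a|\le C(1+|\tau|)$ and $2+|a|\le2+|z|\le C(2+|\sigma|)$. Since $\log y\le\sqrt y$,
\[
\Big|a\log\frac{2+|\sigma|}{2+|z|}\Big|\le C\sqrt{(1+|\tau|)(1+|\sigma|)}.
\]
The other error terms obey the same bound, and their total is at most $\delta|\nu|+K(1+|\tau|)$ for suitable $K$. This proves \eqref{eq:master}. For \eqref{eq:crude}, use in addition $u_j\Gamma(z_j)=-2\pi\ii e^{\pi\ii z_j}/\Gamma(1-z_j)$ for $j\notin S$.
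\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:contour}]
(a) If $\omega+k\eta\in\angle_{S(\nu)}$ with $k\ge0$, then $0\le\pr{\omega+k\eta}{\tau(\nu)}\le-\epsilon|\tau(\nu)|$. So $\tau(\nu)=0$.

If $\nu\notin\cN(\omega,\eta)$, then $\omega$ lies outside the polyhedral cone $\angle_{S(\nu)}-\R_{\ge0}\eta$. Farkas' lemma gives $v$ with
\[
\pr\omega v<0,\qquad\pr\eta v\le0,\qquad\pr{D_j}v\ge0\ \text{ for }j\in S(\nu).
\]
The same $v$ works for all $\nu'$ near $\nu$, since then $S(\nu')\subset S(\nu)$. Cover the compact set by finitely many such neighbourhoods in the sphere, with vectors $v_a$. Choose smooth functions $f_a\ge0$ supported in them, with positive sum on the compact set. Then $\tau(\nu)=|\nu|\sum_af_a(\nu/|\nu|)v_a$ is the required profile. For the last assertion, take the compact set of unit vectors with $E_F\le0$.

(b) By compactness of the sphere, $E_F(\nu)+K_1|\tau(\nu)|\ge3\delta|\nu|$ for some $K_1,\delta>0$. By \eqref{eq:master} and $\pr\eta\tau\le0$, the logarithm of the absolute value of the integrand is at most
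\[
K-\delta|\nu|+(K+K_1+\delta-\lambda\epsilon)|\tau(\nu)|.
\]
This gives the bound for large $\lambda$.

The segment between two adapted profiles consists of adapted profiles. By compactness the bound is uniform along it, and it is locally uniform in the exponents $\mu$. Apply Stokes' theorem to this homotopy on $|\nu|\le R$. The side boundary has volume $O(R^\kappa)$, and the integrand on it is $O(e^{-\delta R})$. Letting $R\to\infty$ shows that the two integrals agree.
\end{proof}

\begin{thebibliography}{EHKR}
\bibitem[AS]{AS} P. Acosta and M. Shoemaker, \emph{Gromov--Witten theory of toric birational transformations}, arXiv:1604.03491.
\bibitem[AFW]{AFW} K. Aleshkin, B. Fang and J. Wang, \emph{Mirror symmetric Gamma conjecture for toric GIT quotients via Fourier transform}, arXiv:2501.14222.
\bibitem[AL]{AL} K. Aleshkin and C.-C. M. Liu, \emph{Higgs--Coulomb correspondence and wall-crossing in abelian GLSMs}, arXiv:2301.01266.
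\bibitem[Ba]{Ba} W. Balser, \emph{Summation of formal power series through iterated Laplace integrals}, Math. Scand. 70 (1992), 161--171.
\bibitem[BC]{BC} F. Benini and S. Cremonesi, \emph{Partition functions of $\mathcal N=(2,2)$ gauge theories on $S^2$ and vortices}, arXiv:1206.2356.
\bibitem[BV]{BV} M. Brion and M. Vergne, \emph{Arrangement of hyperplanes I: rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ec. Norm. Sup\'er. 32 (1999).
\bibitem[CFKT]{CFKT} F.-J. Castro-Jim\'enez, M.-C. Fern\'andez-Fern\'andez, T. Koike and N. Takayama, \emph{Irregular modified $A$-hypergeometric systems}, arXiv:1207.1533.
\bibitem[CLR]{CLR} J. Clingempeel, B. Le Floch and M. Romo, \emph{Brane transport in anomalous $(2,2)$ models and localization}, arXiv:1811.12385.
\bibitem[EHKR]{EHKR} R. Eager, K. Hori, J. Knapp and M. Romo, \emph{Grade restriction rule for D-brane transport in non-abelian gauged linear sigma models}, arXiv:2611.24250.
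\bibitem[HOp]{HOp} G. Heckman and E. Opdam, \emph{Yang's system of particles and Hecke algebras}, Ann. of Math. 145 (1997).
\bibitem[HOk]{HOk} D. Honda and T. Okuda, \emph{Exact results for boundaries and domain walls in 2d supersymmetric theories}, arXiv:1308.2217.
\bibitem[HR]{HR} K. Hori and M. Romo, \emph{Exact results in two-dimensional $(2,2)$ supersymmetric gauge theories with boundary}, arXiv:1308.2438.
\bibitem[HT]{HT} K. Hori and D. Tong, \emph{Aspects of non-abelian gauge dynamics in two-dimensional $\mathcal N=(2,2)$ theories}, JHEP 05 (2007), 079.
\bibitem[Ir]{Ir} H. Iritani, \emph{Fourier analysis of equivariant quantum cohomology}, arXiv:2501.18849.
\bibitem[JK]{JK} L. Jeffrey and F. Kirwan, \emph{Localization for nonabelian group actions}, Topology 34 (1995).
\bibitem[Ki]{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
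\bibitem[Pa]{Pa} P.-E. Paradan, \emph{The moment map and equivariant cohomology with generalized coefficients}, Topology 39 (2000).
\bibitem[Ro]{Ro} E. A. R\o dland, \emph{The Pfaffian Calabi--Yau, its mirror, and their link to the Grassmannian $G(2,7)$}, Compositio Math. 122 (2000).
\bibitem[ST]{ST} S. Sugishita and S. Terashima, \emph{Exact results in supersymmetric field theories on manifolds with boundaries}, JHEP 11 (2013), 021.
\bibitem[Wi92]{Wi92} E. Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. 9 (1992).
\bibitem[Wi93]{Wi93} E. Witten, \emph{Phases of $N=2$ theories in two dimensions}, Nuclear Phys. B 403 (1993).
\end{thebibliography}

\end{document}
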